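\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Relative Thom spectra via $\mathbb{E}_n$-centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[rem]{Theorem}
\newtheorem{lem}[rem]{Lemma}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{cor}[rem]{Corollary}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cen}{\mathfrak{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\maketitle

\begin{abstract}
Given a fiber sequence $Y\to X\to B$ of connected $\E_n$-spaces, Beardsley showed that an $\E_n$-Thom spectrum with base $X$ is an $\E_{n-1}$-Thom spectrum over the Thom spectrum $A$ with base $Y$. We recover the lost degree of commutativity: the classifying map lifts to an $\E_n$-map into $BGL_1$ of the center of $A$, and this lift determines the whole $\E_n$-ring. We also prove the $\E_{n-1}$ statement for every map $Y\to X$ of grouplike $\E_n$-spaces. Ravenel's filtration $X(m)$ of $MU$ does not come from fiber sequences of $\E_2$-spaces. We show that its attaching classes lift to the center nonetheless, but that no lift is torsion when $m=p^{j+1}-1$ with $j\geq1$, and that no class of positive degree detected by $MU$ lifts at all. This disproves conjectures of Devalapurkar and Hahn.
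\end{abstract}

\section{Introduction}

This paper is about building one Thom ring spectrum as a Thom spectrum over another, and about how much multiplicative structure survives the process. The answer involves the center $\cen(A)$ of an $\E_n$-ring $A$, i.e. its $\E_n$-Hochschild cohomology. The results which are quickest to state concern Ravenel's $\E_2$-rings $X(m)$ for $m\geq 2$, and are proved in Section \ref{examples}:

\begin{itemize}
\item The class $\chi_m\in\pi_{2m-1}X(m)$, which is killed to form $X(m+1)$, lifts to $\cen(X(m))$.
\item If $m=p^{j+1}-1$ with $p$ prime and $j\geq1$, then $\chi_m$ has order $p$, but each of its lifts has infinite order.
\item The map $\pi_\ast\cen(X(m))\to\pi_\ast MU$ is zero in positive degrees.
\end{itemize}

We work with the quasicategories and $\infty$-operads of \cite{ha}, so all constructions are derived. Following \cite{abghr}, the Thom spectrum $Mf$ of a map $f\colon X\to Pic(R)$ is the colimit of the resulting diagram of $R$-modules. If $f$ is an $\E_n$-map, then $Mf$ is an $\E_n$-$R$-algebra by operadic Kan extension (Theorem 2.8 of \cite{acb}).

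Call an $\E_n$-map $i\colon Y\to X$ of grouplike $\E_n$-spaces \emph{normal} if it is the fiber of an $\E_n$-map $q\colon X\to B$ which is surjective on $\pi_0$ (cf. \cite{bf} for a study of higher normality). Put $A=M(f\circ i)$. Theorem 1 of \cite{bea} assumes that $i$ is normal, that the three spaces are connected and that $n>1$. It concludes that $Mf$ is the Thom spectrum of an $\E_{n-1}$-map $B\to BGL_1(A)$. Proposition 2.1.6 of \cite{dev} also allows $n=1$, and this is the version quoted in recent work \cite{cran}. It still assumes a fiber sequence of $\E_n$-spaces, and identifies $Mf$ only as an $\E_{n-1}$-ring. (The classifying map is called an $n$-fold loop map there, but its target is in general only an $(n-1)$-fold loop space.)

One can do better by changing the target. The center $\cen(A)$ is an $\E_{n+1}$-ring, so $BGL_1(\cen(A))$ is an $\E_n$-space. The following is the connected case of Theorem \ref{mainthm}:

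\begin{thm*}
Let $n\geq1$, let $R$ be an $\E_{n+1}$-ring, and let $Y\overset{i}\to X\overset{f}\to BGL_1(R)$ be any maps of connected $\E_n$-spaces. Then $Mf$ is the Thom spectrum of an $\E_{n-1}$-map $\phi\colon X/Y\to BGL_1(A)$. If $i$ is normal with quotient $B$, then $\phi$ lifts to an $\E_n$-map $\tilde\phi\colon B\to BGL_1(\cen(A))$, and
$$Mf\simeq A\wedge_{\cen(A)}M\tilde\phi$$
as $\E_n$-$R$-algebras under $A$.
\end{thm*}

The main new point is the second assertion. The first is close to the description of modules over a Thom spectrum in Section 7.1 of \cite{ccry}. Instances of it in which $i$ is not normal are already used in \cite{bea} and \cite{cells}, and for classical groups $\Omega\phi$ is the map of Proposition 2.4 of \cite{may}.

Without normality a lift to the center need not exist (Remark \ref{sharp}). The most important map which is not normal is $\Omega SU(m)\to\Omega SU(m+1)$, and here the existence of a lift is part of a conjecture. Conjecture E of \cite{dev} predicts that $\sigma_j=\chi_{p^{j+1}-1}$ lifts to the center of $X(p^{j+1}-1)_{(p)}$ and is $p$-torsion there. A related conjecture of Hahn (Conjecture 1.1.4 of \cite{dev}) predicts that an indecomposable $v_j$ lifts to the center of $X(p^j)$. Both were proposed as steps toward constructing truncated Brown--Peterson spectra as Thom spectra. Theorem \ref{xmthm}, which consists of the three statements listed above, settles them:

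\begin{thm*}
For every prime $p$ and every $j\geq1$, the class $\sigma_j$ lifts to the center of $X(p^{j+1}-1)_{(p)}$, but the torsion assertion of Devalapurkar's conjecture is false. Hahn's conjecture is also false for every such $p$ and $j$.
\end{thm*}

Conjecture E makes predictions about two further $\E_1$-rings, which we do not consider. Nor do we decide whether the Thom spectrum constructions sought in \cite{dev} exist for some other reason. Our starting point for Theorem \ref{xmthm} is Klang's description of the center of a Thom spectrum as a homotopy fixed point spectrum \cite{klang}. In both Section \ref{its} and Section \ref{examples} the theorem is proved first and the supporting lemmas are collected afterward.

As for notation, $\T$ is the quasicategory of spaces and $\sph[X]=\Sigma^\infty_+X$. For an $\E_n$-$R$-algebra $A$, we write $LMod_A$ for the $\E_{n-1}$-monoidal quasicategory of left modules and $Mod_A^{\E_n}$ for the $\E_n$-monoidal quasicategory of $\E_n$-$A$-modules in $LMod_R$. The center $\cen(A)$ is the endomorphism ring of the unit of $Mod_A^{\E_n}$; for $n=2$ and $R=\sph$ it is written $\cen_3(A)$ in \cite{dev}. The space of invertible objects is denoted $Pic$. Finally, $X/Y$ is the $\E_{n-1}$-space $fib(BY\to BX)$, whose underlying space is the homotopy orbit space $X_{hY}$.

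\section{Intermediate Thom Spectra and Centers}\label{its}

Our general result needs no connectivity hypotheses:

\begin{thm}\label{mainthm}
Let $1\leq n<\infty$, let $R$ be an $\E_{n+1}$-ring, and let $Y\overset{i}\to X\overset{f}\to Pic(R)$ be maps of grouplike $\E_n$-spaces. Put $A=M(f\circ i)$.
\begin{enumerate}
\item There is an $\E_{n-1}$-monoidal functor $\phi\colon X/Y\to LMod_A$, taking the class of $x$ to $A\wedge_Rf(x)$, whose colimit is $Mf$ as an $\E_{n-1}$-$A$-algebra. It factors through $BGL_1(A)$ if $X/Y$ is connected or if $f$ factors through $BGL_1(R)$.
\item Suppose that $i$ is the fiber of an $\E_n$-map $q\colon X\to B$ which is surjective on $\pi_0$. Then $B\simeq X/Y$ as $\E_{n-1}$-spaces, and $\phi$ lifts to an $\E_n$-map $\tilde\phi\colon B\to Pic(Mod_A^{\E_n})$ whose colimit is $Mf$ as an $\E_n$-$R$-algebra under $A$.
\item If moreover $B$ is connected, then $\tilde\phi$ is an $\E_n$-map $B\to BGL_1(\cen(A))$. Writing $M\tilde\phi$ for its Thom spectrum over $\cen(A)$, we have $Mf\simeq A\wedge_{\cen(A)}M\tilde\phi$ as $\E_n$-$R$-algebras under $A$.
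\end{enumerate}
\end{thm}

In particular the relative Thom isomorphism does not depend on normality:

\begin{cor}\label{thomiso}
For any $i$ and $f$ as in Theorem \ref{mainthm}, there is an equivalence of left $Mf$-modules $Mf\wedge_AMf\simeq Mf\wedge\sph[X/Y]$.
\end{cor}

We prove both statements by working with spaces over $X$ and passing to spectra only at the end. The lemmas, and the standard facts (a)--(d), are in Section \ref{lemmas}.

\begin{proof}[Proof of Theorem \ref{mainthm} and Corollary \ref{thomiso}]
By (a), $f$ extends to a colimit preserving $\E_n$-monoidal functor $M_f\colon\T_{/X}\to LMod_R$, which takes the map of algebras $Y\to X$ to $A\to Mf$. By (b) and (c) it induces compatible colimit preserving functors
$$LMod_Y(\T_{/X})\to LMod_A,\qquad Mod_Y^{\E_n}(\T_{/X})\to Mod_A^{\E_n},$$
which are $\E_{n-1}$-monoidal and $\E_n$-monoidal respectively.

Let $\phi$ be the restriction of the first functor to the subcategory $X/Y$ of cosets described in Lemma \ref{cosets}. The colimit of the cosets is the terminal algebra $X$, so the colimit of $\phi$ is $Mf$ as an $\E_{n-1}$-$A$-algebra. The coset of $x$ is the free module $Y\otimes x$, which goes to $A\wedge_Rf(x)$. This proves (1). The functor $X\otimes_Y-$ takes every coset to the terminal object of $LMod_X(\T_{/X})$. Hence $Mf\wedge_A\phi$ is the constant diagram with value $Mf$, and taking colimits gives the corollary.

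For (2), let $\tilde\phi$ be the composite
$$B\to\T_{/B}\overset{q^\ast}\longrightarrow Mod_Y^{\E_n}(\T_{/X})\to Mod_A^{\E_n}.$$
By Proposition \ref{normal} it is $\E_n$-monoidal and lifts $\phi$. Its values are invertible because $B$ is grouplike. The colimit of $B\to\T_{/B}$ is the terminal algebra. The functor $q^\ast$ takes this to the terminal algebra under $Y$, namely $Y\to X$, and the last functor takes that to $A\to Mf$. Both functors are $\E_n$-monoidal and preserve colimits, so $A\to Mf$ is the colimit of $\tilde\phi$.

If $B$ is connected then $\tilde\phi$ lands in the component of the unit, which is $BGL_1(\cen(A))$ by (d). Since $A\wedge_{\cen(A)}-$ is $\E_n$-monoidal and preserves colimits, (3) follows from (2).
\end{proof}

\begin{rem}\label{sharp}
For every $n$ there is a map $i$ for which $\phi$ does not lift to $BGL_1(\cen(A))$, even as a map of spaces. Take $R=H\mathbb{Q}$, $X=\ast$ and $Y=\Omega^n\Sigma^n(S^2\vee S^2)$. Then $A$ is the free $\E_n$-algebra on two classes $x,y$ of degree $2$, and $\Omega\phi$ is the canonical map $Y\to GL_1(A)$. A lift of $\phi$ would lift $x$ to $\cen(A)$. The action $\cen(A)\wedge_RA\to A$ is an $\E_n$-map (Section 5.3.1 of \cite{ha}), so the Browder bracket $[x,y]$ would vanish. In the free algebra it does not.
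\end{rem}

\subsection{The Lemmas}\label{lemmas}

We use the following facts. Here $\cC$ is a presentably $\E_n$-monoidal quasicategory and $A$ is an $\E_n$-algebra in $\cC$.

\begin{enumerate}
\item[(a)] For an $\E_n$-space $X$, the slice $\T_{/X}$ is $\E_n$-monoidally equivalent to presheaves on $X$ under Day convolution \cite{ramzi}. So an $\E_n$-monoidal functor $X\to\cC$ extends to a colimit preserving one on $\T_{/X}$ (Proposition 4.8.1.10 of \cite{ha}). Such functors preserve operadic colimits. The colimit of $X\to\T_{/X}$ is the terminal object, with its unique algebra structure.
\item[(b)] The quasicategory $LMod_A(\cC)$ and the free module functor are $\E_{n-1}$-monoidal, naturally in $A$ and in colimit preserving $\E_n$-monoidal functors of $\cC$ (Theorems 4.8.5.16 and 5.1.2.2 of \cite{ha}).
\item[(c)] The quasicategory $Mod_A^{\E_n}(\cC)$ is presentably $\E_n$-monoidal, with limits and colimits computed in $\cC$. Its $\E_n$-algebras are the $\E_n$-algebras under $A$, and it is $\cC$ itself if $A$ is the unit (Section 3.4 of \cite{ha}). By construction, a lax $\E_n$-monoidal functor $F$ induces a lax $\E_n$-monoidal functor from $\E_n$-$A$-modules to $\E_n$-$F(A)$-modules. The underlying bimodule of a tensor product is the relative tensor product over $A$, and the natural forgetful functor to $LMod_A(\cC)$ is $\E_{n-1}$-monoidal (Sections 5.1.3 and 5.1.4 of \cite{ha}).
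\item[(d)] For $\cC=LMod_R$ there is a colimit preserving $\E_n$-monoidal functor $A\wedge_{\cen(A)}-\colon LMod_{\cen(A)}\to Mod_A^{\E_n}$ which is an equivalence on endomorphisms of the unit (Theorems 4.8.5.11 and 4.8.5.16 of \cite{ha}).
\end{enumerate}

\begin{lem}\label{cosets}
Call an object of $LMod_Y(\T_{/X})$ a \emph{coset} if it is free on a point of $X$. The cosets span a full $\E_{n-1}$-monoidal subcategory equivalent to $X/Y$, and the colimit of its inclusion is the terminal algebra $X$.
\end{lem}

\begin{proof}
An object of $LMod_Y(\T_{/X})$ is a $Y$-space with an equivariant map to $X$. Since $Y$ is grouplike, homotopy orbits give equivalences $LMod_Y(\T)\simeq\T_{/BY}$ and $LMod_Y(\T_{/X})\simeq\T_{/X_{hY}}$. The cosets correspond to the points of $X_{hY}$, whose colimit is the terminal object. They contain the unit and are closed under tensor products, because the free module functor is $\E_{n-1}$-monoidal.

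It remains to identify the resulting $\E_{n-1}$-structure on $X_{hY}$. Forgetting the map to $X$ and extending scalars along $i$ give a commutative square of $\E_{n-1}$-monoidal functors among $LMod_Y(\T_{/X})$, $LMod_Y(\T)$, $LMod_X(\T_{/X})$ and $LMod_X(\T)$. On modules which are free on a point, the corners of this square are $X_{hY}$, $BY$, $\ast$ and $BX$, and it is the usual pullback square.
\end{proof}

\begin{rem}\label{loopphi}
The space of endomorphisms of the unit coset is $Map_{/X}(\ast,Y)=fib(i)$. Thus $\Omega\phi\colon fib(i)\to GL_1(A)$ is adjoint to the map $\sph[fib(i)]\to A$ obtained by applying $M_f$ to $fib(i)\to Y$.
\end{rem}

\begin{prop}\label{normal}
In the situation of Theorem \ref{mainthm}(2), pullback along $q$ refines to a colimit preserving $\E_n$-monoidal functor $q^\ast\colon\T_{/B}\to Mod_Y^{\E_n}(\T_{/X})$. After forgetting to left modules, it restricts to an $\E_{n-1}$-monoidal equivalence from $B$ to the subcategory of cosets.
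\end{prop}

\begin{proof}
Composition with $q$ is an $\E_n$-monoidal functor $\T_{/X}\to\T_{/B}$, so its right adjoint $q^\ast$ is lax $\E_n$-monoidal (Corollary 7.3.2.7 of \cite{ha}). It takes the unit to the algebra $Y$. By (c) it refines to a lax $\E_n$-monoidal, unit preserving functor to $Mod_Y^{\E_n}(\T_{/X})$. This preserves colimits because colimits of spaces are stable under pullback.

We must show that $q^\ast S\otimes_Yq^\ast S'\to q^\ast(S\otimes S')$ is an equivalence. Both sides preserve colimits in each variable, so we may assume that $S$ and $S'$ are points $b$ and $b'$. Every fiber $X_b$ of $q$ is nonempty, and so is a left $Y$-torsor, as $X$ is grouplike. Therefore $X_b\otimes_YX_{b'}\to X_{bb'}$ is a map of left $Y$-torsors, hence an equivalence. Finally, $b\mapsto X_b$ is a section of the map $X_{hY}\to B$ induced by $q$, and the fibers $(X_b)_{hY}$ of that map are contractible.
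\end{proof}

\section{Examples}\label{examples}

Recall that $X(m)$ is the Thom spectrum of the $\E_2$-map $\Omega SU(m)\to\Omega SU\simeq BU$, and that $X(\infty)=MU$. Theorem \ref{mainthm} and Corollary \ref{thomiso} give the following.

\begin{enumerate}
\item Let $A$ be the Thom spectrum of the fiber of the $\E_2$-map $\Omega SU(m)\to\mathbb{C}P^\infty$ obtained by looping $c_2\colon BSU(m)\to K(\ints,4)$ twice. Then the $\E_2$-ring $X(m)$ is $A\wedge_{\cen(A)}M\tilde\phi$ for an $\E_2$-map $\tilde\phi\colon\mathbb{C}P^\infty\to BGL_1(\cen(A))$.
\item The sequence $\Omega SU(m)\to\Omega U(m)\to\ints$ has a disconnected base. The periodic Thom spectrum of $\Omega U(m)\to\ints\times BU$ is, as an $\E_2$-ring, the colimit of an $\E_2$-map $\ints\to Pic(Mod^{\E_2}_{X(m)})$.
\item For $m\leq m'\leq\infty$, the $\E_1$-$X(m)$-algebra $X(m')$ is the Thom spectrum of an $\E_1$-map $\phi\colon\Omega(SU(m')/SU(m))\to BGL_1(X(m))$, and
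$$X(m')\wedge_{X(m)}X(m')\simeq X(m')\wedge\sph[\Omega(SU(m')/SU(m))].$$
\end{enumerate}

The case $m'=m+1$ of the last example appears in \cite{bea}. For $m\geq2$ it needs Theorem \ref{mainthm}(1): normality of $\Omega SU(m)\to\Omega SU(m+1)$ would make $S^{2m+1}$ a loop space.

\subsection{The Center of $X(m)$}

Fix $m\geq2$. The fiber $F=\Omega^2(SU/SU(m))$ of $\Omega SU(m)\to BU$ is $(2m-2)$-connected with $\pi_{2m-1}F\cong\ints$. Let $\chi_m\in\pi_{2m-1}X(m)$ be the image of a generator under $\Omega\phi\colon F\to GL_1(X(m))$.

By the third example, $MU$ is built from $X(m)$ by attaching one $X(m)$-module cell of dimension $2m$ along $\chi_m$, followed by cells of dimension at least $2m+2$. So the cofiber $MU/X(m)$ is $2m$-connective with $\pi_{2m}\cong\ints$, and $\chi_m$ generates $\pi_{2m-1}X(m)$, as was shown in \cite{cells}. Since $H_\ast X(m)=\ints[b_1,\ldots,b_{m-1}]$ (Section 6.5 of \cite{rav}), this group is the cokernel of the Hurewicz map from $\pi_{2m}MU$ to the indecomposables of $H_{2m}MU$. By Milnor's calculation (Part II, Sections 7 and 8 of \cite{adams}), it is $\ints/p$ if $m+1$ is a power of a prime $p$, and zero otherwise.

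\begin{thm}\label{xmthm}
Let $m\geq2$, let $p$ be a prime, and let $\cen$ be the center of any one of the $\E_2$-rings $X(m)$, $X(m)_{(p)}$ and $X(m)^\wedge_p$.
\begin{enumerate}
\item The class $\chi_m$ lifts to $\pi_{2m-1}\cen$.
\item The map $\pi_\ast\cen\to\pi_\ast MU^\wedge_p$ is zero in positive degrees.
\item If $m=p^{j+1}-1$ with $j\geq1$, every lift of $\chi_m$ to $\pi_{2m-1}\cen$ has infinite order.
\end{enumerate}
\end{thm}

As $\Omega S^{2m+1}$ is the free $\E_1$-space on the pointed space $S^{2m}$, part (1) says that $\phi\colon\Omega S^{2m+1}\to BGL_1(X(m))$ lifts to an $\E_1$-map into $BGL_1(\cen(X(m)))$, despite the failure of normality. Part (3) contradicts Conjecture E of \cite{dev}. Part (2) contradicts Hahn's conjecture for $j\geq1$, because $X(p^j)\to MU$ is an isomorphism on $\pi_{2p^j-2}$.

The proof uses a geometric model for $\cen$. Put $G=SU(m)$ and let $V$ be the universal bundle on $BG$. Let $\ell$ be the Hopf line bundle on $S^2$ and $\beta=\ell-1$ the Bott class. Let $\cW=Map(S^2,BG)$, with evaluation $ev\colon\cW\to BG$ at the base point. The tautological rank $m$ bundle on $\cW\times S^2$ has $K$-theory class
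$$ev^\ast V+\beta\xi$$
for a unique class $\xi\colon\cW\to BU$. The fiberwise Thom spectra of $\xi$ form a local system $\cX$ on $BG$, i.e. an action of $G$ on $X(m)$. Lemma \ref{center}, applied to $BG\to BSU\simeq B^2BU$, identifies $\cen(X(m))\to X(m)$ with $X(m)^{hG}\to X(m)$, and likewise for the localization and the completion. In all three cases $\cen/p^r\simeq(X(m)/p^r)^{hG}$. We write $K$ for $p$-adic complex $K$-theory.

\begin{proof}[Proof of Theorem \ref{xmthm}]
(1) It suffices to lift $\chi_m$ to $X(m)^{hG}$. Consider the sphere bundle $\pi\colon S(V)=BSU(m-1)\to BG$, and write $\pi^\ast V=V'\oplus\mathbb{C}$. The bundle $(V'\otimes\ell^{-1})\oplus\ell^{\otimes(m-1)}$ on $S(V)\times S^2$ has trivial determinant and restricts to $\pi^\ast V$ at the base point. It therefore defines a map $s\colon S(V)\to\cW$ over $BG$. As $\beta^2=0$, we have $s^\ast\xi=(m-1)-V'=\pi^\ast(\mathbb{C}^m-V)$. Choose a homotopy realizing this equality.

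Taking fiberwise Thom spectra gives a map $S(V)_+\wedge S^{\mathbb{C}^m-V}\to\cX$ of local systems on $BG$. Precompose it with the connecting map of the fiberwise cofiber sequence $S(V)_+\to S^0\to S^V$. The result,
$$\sph^{2m-1}\simeq\Sigma^{-1}S^V\wedge S^{\mathbb{C}^m-V}\to S(V)_+\wedge S^{\mathbb{C}^m-V}\to\cX,$$
is an element of $\pi_{2m-1}X(m)^{hG}$. The chosen homotopy also makes $s$ a map of fibrations from $\pi$ to $(ev,\xi)\colon\cW\to BG\times BU$, covering $g=(id,\mathbb{C}^m-V)$. Let $\iota\colon S^{2m-1}\to F$ be the induced map of fibers. By Remark \ref{loopphi}, our element maps to $\pm\deg(\iota)\chi_m$ in $\pi_{2m-1}X(m)$.

Let $\tau\in H^{2m}(BG\times BU;\ints)$ be the transgression of a generator of $H^{2m-1}(F;\ints)$. By the Serre exact sequence it generates the kernel of the map to $H^{2m}(\cW;\ints)$, and by naturality $g^\ast\tau=\pm\deg(\iota)c_m(V)$. Let $\zeta$ be the universal class on $BU$, and consider the slant product $\omega=c_{m+1}(V+\beta\zeta)/[S^2]$. It vanishes on $\cW$, where $V+\beta\zeta$ becomes a bundle of rank $m$. So $\omega$ is an integer multiple of $\tau$. On the other hand $V+\beta(m-V)=V\ell^{-1}+\ell^m-1$, whence $g^\ast\omega=\pm m\,c_m(V)$. Thus $\deg(\iota)$ divides $m$, and $m\chi_m$ lifts. Since $(m+1)\chi_m=0$, so does $\chi_m$.

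(2) Let $x\in\pi_{2d}MU^\wedge_p$ come from $\cen$, with $d>0$. Applying Proposition \ref{ktheory} for all $r$, we find that the Hurewicz image of $x$ in $K_{2d}MU$ is $c\beta^d$ for some $c\in\ints_p$. Hurewicz images are fixed by the Adams operation $\psi^{1+p}\wedge MU$, which multiplies $\beta^d$ by $(1+p)^d$. So $c=0$, and $x=0$ because the Hurewicz map is injective.

(3) Suppose some lift has finite order. Multiplying by a suitable integer congruent to $1$ modulo $p$, we may assume that it is killed by $p^r$. Then there is a class $z\in\pi_{2m}(X(m)/p^r)$ which comes from $\cen/p^r$ and has Bockstein $\chi_m$. By Proposition \ref{ktheory} its Hurewicz image is $c\beta^m$ with $c\in\ints/p^r$, and as before $((1+p)^m-1)c=0$. Since $m$ is prime to $p$, the integer $(1+p)^m-1$ is divisible by $p$ exactly once. Hence $pc=0$.

Let $v_1\in\pi_{2p-2}MU$ be the coefficient of $x^p$ in the $p$-series. Modulo $p$ it is invariant under strict isomorphisms of formal group laws, so its Hurewicz image is $\beta^{p-1}$ modulo $p$. Since $j\geq1$ we have $m\geq p$, so $v_1$ lifts to $\pi_{2p-2}X(m)$. The class
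$$z'=z-c\,v_1^{m/(p-1)}\in\pi_{2m}(X(m)/p^r)$$
then has Bockstein $\chi_m$ and Hurewicz image zero. By the Hattori--Stong theorem, $\pi_\ast MU$ maps isomorphically onto a direct summand of the complex $K$-homology of $MU$ (Part II, Section 14 of \cite{adams}). So $z'$ vanishes in $\pi_{2m}(MU/p^r)$, and is the boundary of a class in $\pi_{2m+1}((MU/X(m))/p^r)$. The Bockstein of that class is a torsion element of $\pi_{2m}(MU/X(m))\cong\ints$, hence zero. Thus $\chi_m=0$, contradicting the fact that it has order $p$.
\end{proof}

\subsection{The Lemmas for $X(m)$}

The homotopy fixed point formula in the first lemma is due to Klang (Section 5 of \cite{klang}). We include a proof because we need to know the action explicitly. Put $P=BGL_1(\sph)$. Subtracting the value at the base point defines a projection $Map(S^n,B^nP)\simeq B^nP\times P\to P$.

\begin{lem}\label{center}
Let $Z$ be a pointed $(n-1)$-connected space, let $\kappa\colon Z\to B^nP$ be a pointed map, and let $A=M(\Omega^n\kappa)$. Let $G=\Omega Z$ act on $A$ by taking fiberwise Thom spectra, along $ev\colon Map(S^n,Z)\to Z$, of
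$$Map(S^n,Z)\overset{\kappa_\ast}\longrightarrow Map(S^n,B^nP)\to P.$$
Then $\cen(A)\simeq A^{hG}$ as spectra over $A$. The same holds for $A_{(p)}$ and $A^\wedge_p$.
\end{lem}

\begin{proof}
Regard $Y=\Omega^nZ$ as an $\E_n$-algebra in $\T_{/P}$, and form there the factorization homology $H=\int_{\mathbb{R}^n\setminus0}Y$. This is an $\E_1$-algebra acting on $Y$. The Thom spectrum functor and the forgetful functor to $\T$ are symmetric monoidal and preserve colimits, so they commute with factorization homology. By Proposition 3.16 of \cite{francis}, $\E_n$-$A$-modules are left modules over $\int_{\mathbb{R}^n\setminus0}A=MH$. Hence $\cen(A)=End_{MH}(A)$.

By nonabelian Poincar\'e duality (Theorem 5.5.6.6 of \cite{ha}), the underlying space of $H$ is $\Omega Map(S^{n-1},Z)$, acting by monodromy on the fiber $Y$ of the restriction map $Z\simeq Map(D^n,Z)\to Map(S^{n-1},Z)$. So the action is transitive, and the stabilizer of the unit is $G$. Regard $G$ as an algebra in $\T_{/P}$ by means of $G\to H$. The equivariant map $\ast\to Y$ makes the unit object of $\T_{/P}$ a $G$-module, and $H\otimes_G\ast\simeq Y$. Such a module structure is the same as a nullhomotopy of the $\E_1$-map $G\to P$. Therefore $MG\simeq\sph[G]$ and $A\simeq MH\wedge_{\sph[G]}\sph$, with $G$ acting trivially on $\sph$.

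It follows that evaluation at the unit gives $Hom_{MH}(A,N)\simeq N^{hG}$ for every $MH$-module $N$. Take $N=A$, $A_{(p)}$ or $A^\wedge_p$. In the last two cases the left side is still $\cen(N)$, because factorization homology and relative tensor products preserve $p$-local equivalences and mod $p$ equivalences.

To identify the action, note that the nullhomotopy makes $Y\to P$ invariant under $G$. The action on $A$ is given by the fiberwise Thom spectra of the resulting map
$$\bar f\colon Y_{hG}=Z\times_{Map(S^{n-1},Z)}Z=Map(S^n,Z)\to P.$$
This map restricts to $\Omega^n\kappa$ on $Y$ and is null on the constant maps. It is natural in $(Z,\kappa)$, so we may assume that $Z=B^nP$ and $\kappa=id$. Factorization homology is symmetric monoidal in the algebra (Theorem 5.5.3.2 of \cite{ha}), so the map attached to $(Z\times Z',\kappa+\kappa')$ is $\bar f+\bar f'$. Naturality for the addition of $B^nP$ now shows that $\bar f\colon B^nP\times P\to P$ is an H-map. It is null on the first factor and the identity on the second, so it is homotopic to the projection. The homotopy may be chosen constant on $P$, which is a retract.
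\end{proof}

For the rest of the paper $T\subset SU(m)$ is the diagonal torus, with characters $L_1,\ldots,L_m$, and $a_i=L_i-1$. Thus $\prod_{i=1}^m(1+a_i)=1$ in
$$\cO=K^0(BT)=\ints_p[[a_1,\ldots,a_{m-1}]].$$
Let $I=(a_1,\ldots,a_{m-1})$, $\mm=(p,I)$ and $\cO_r=\cO/p^r$. From now on $q$ denotes a large power of $p$. Put
$$[1+q](y)=(1+y)^{1+q}-1,\qquad\rho_q(y)=[1+q](y)/y.$$
Modulo $p$ we have $\rho_q(y)=1+y^{q-1}(1+y)$. So the remainder of $\rho_q(y)$ on division by $\prod_{i=1}^m(y-a_i)$ is $1$ modulo $\mm$, and we can write it as $\gamma_q\,u^{(q)}(y)$, where $\gamma_q\in1+\mm$ and
$$u^{(q)}(y)=1+u^{(q)}_1y+\cdots+u^{(q)}_{m-1}y^{m-1},\qquad u^{(q)}_k\in\mm.$$
In particular $\gamma_qu^{(q)}(a_i)=\rho_q(a_i)$. Modulo $I$ the remainder is $\sum_{k<m}\binom{1+q}{k+1}y^k$, so for fixed $r$ and large $q$ each $u_k^{(q)}$ lies in $(p^r,I)$. We let $u(y)=1+u_1y+\cdots+u_{m-1}y^{m-1}$ be the generic polynomial of this form, and identify such polynomials with their vectors of coefficients.

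\begin{prop}\label{ktheory}
If $z\in\pi_{2d}(X(m)/p^r)$ lifts to $(X(m)/p^r)^{hT}$, then its Hurewicz image in
$$K_{2d}(X(m)/p^r)=\beta^d\cdot\ints/p^r[b_1,\ldots,b_{m-1}]$$
is a scalar multiple of $\beta^d$.
\end{prop}

\begin{proof}
Let $W=BT\times_{BSU(m)}\cW$, which fibers over $BT$ with fiber $\Omega SU(m)$. For $\lambda\in\ints^m$ with $\sum\lambda_i=0$, the bundle $\bigoplus L_i\otimes\ell^{\otimes\lambda_i}$ defines a section $\lambda\colon BT\to W$ with $\lambda^\ast\xi=\sum\lambda_iL_i$.

We first check the familiar localization property that the maps $\lambda^\ast\colon K^0(W)\to\cO$ are jointly injective. The cohomology of $W$ is even, torsion free and of finite type, so the Chern character is injective, and it is enough to argue in $H^\ast(W;\mathbb{Q}_p)$. This ring is polynomial over $H^\ast(BT;\mathbb{Q}_p)$ on $ch_1(\xi),\ldots,ch_{m-1}(\xi)$. We have $\lambda^\ast ch_k(\xi)=\sum_i\lambda_ix_i^k/k!$, where the $x_i=c_1(L_i)$ are distinct. By the Vandermonde determinant, these $m-1$ linear forms are coordinates on the hyperplane $\sum\lambda_i=0$ over the fraction field of $H^\ast(BT;\mathbb{Q}_p)$. A polynomial in them which vanishes at every integral $\lambda$ is therefore zero.

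Let $u(\xi)=\sum_\alpha c_\alpha u^\alpha\in K^0(W)[[u_1,\ldots,u_{m-1}]]$ be the value on $\xi$ of the multiplicative characteristic class which takes a line bundle $L$ to $u(L-1)$. Let $U\in K^0(W^\xi)$ be the Thom class for the coordinate $L-1$. On the fiber, the classes $c_\alpha U$ are dual to the monomials $b^\alpha$. By Leray--Hirsch $K^0(W)$ is a product of copies of $\cO$, hence $\mm$-adically complete, so we may substitute $u^{(q)}$ for $u$. Because $\sum\lambda_i=0$, scalar factors cancel in the formula
$$\lambda^\ast\big(\psi^{1+q}U/U\big)=\prod_i\Big(\frac{\rho_q(a_i)}{1+q}\Big)^{\lambda_i}=\prod_iu^{(q)}(a_i)^{\lambda_i}=\lambda^\ast u^{(q)}(\xi).$$
By joint injectivity, $\psi^{1+q}U=u^{(q)}(\xi)\,U$.

A lift of $z$ is a map $\sph^{2d}\to\cX/p^r$ of local systems on $BT$, and a class in $K^0(W^\xi)$ is a map from $\cX$ to the constant local system $K$. Composing these and dividing by $\beta^d$ gives an $\cO$-linear map $z^\ast\colon K^0(W^\xi)\to\cO_r$. Being linear, it is $\mm$-adically continuous. It commutes with $\psi^{1+q}$ once $p^r$ divides $q$, since $\beta$ is then fixed modulo $p^r$. Put
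$$\Phi=\sum_\alpha z^\ast(c_\alpha U)u^\alpha,\qquad h=z^\ast U.$$
Then $\Phi(u^{(q)})=z^\ast\psi^{1+q}U=\psi^{1+q}h$ for all large $q$. By Lemma \ref{rigid}, $\Phi$ is constant modulo $I$. But reduction modulo $I$ is restriction to the base point of $BT$, so the coefficient of $u^\alpha$ in $\Phi$ modulo $I$ is the coefficient of $\beta^db^\alpha$ in the Hurewicz image of $z$.
\end{proof}

The last lemma is purely algebraic. The idea of comparing orders of vanishing under the automorphisms $[1+q]$ is borrowed from Chai's work on rigidity for $p$-divisible formal groups \cite{chai}.

\begin{lem}\label{rigid}
Let $\Phi\in\cO_r[[u_1,\ldots,u_{m-1}]]$ and $h=h(a_1,\ldots,a_{m-1})\in\cO_r$ satisfy
$$\Phi(u^{(q)})=h\big([1+q](a_1),\ldots,[1+q](a_{m-1})\big)$$
for all large $q$. Then the image of $\Phi$ in $(\cO_r/I)[[u_1,\ldots,u_{m-1}]]$ is the constant $h(0)$.
\end{lem}

\begin{proof}
We construct, over a larger ring, a series with the same values for which the conclusion is visible. We then show that these values determine the series.

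Let $\Lambda$ be the localization of $\ints/p^r[t_2,\ldots,t_{m-1}]$ at the prime $(p)$. It is an Artin local ring, flat over $\ints/p^r$, with residue field $\Bbbk=\mathbb{F}_p(t_2,\ldots,t_{m-1})$. Put $t_1=1$ and $t_m=-\sum_{i<m}t_i$. Map $\cO_r$ to $D=\Lambda[[\epsilon]]$ by $a_i\mapsto t_i\epsilon$ for $i<m$. Then $a_m=t_m\epsilon+O(\epsilon^2)$, and $u_k^{(q)}\in\epsilon D$ for large $q$.

Put $s_i=a_iu(a_i)$ for $1\leq i\leq m$, and let $e_k$ denote the elementary symmetric functions. Each $e_k(s)$ with $k\geq1$ is divisible by $\epsilon^2$; for $k=1$ this holds because $\sum t_i=0$. So
$$g(c)=\frac{\prod_i(1+cs_i)-1}{c\,\epsilon^2}=\sum_{k\geq1}\frac{e_k(s)}{\epsilon^2}\,c^{k-1}$$
is a polynomial in $c$ over the complete local ring $D[[u]]$. At $u=0$ we have $g(1)=0$. Modulo $\epsilon$ we have $g'(1)=e_2(t)$, which is a unit of $\Lambda$ because its constant term is $-1$. By Hensel's lemma $g$ has a unique root $c$ congruent to $1$ modulo the maximal ideal. Define
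$$\Phi'=h(cs_1,\ldots,cs_{m-1})\in D[[u]].$$
Clearly $\Phi'\equiv h(0)$ modulo $\epsilon$. At $u=u^{(q)}$ we have $\gamma_qs_i=[1+q](a_i)$, so $\prod(1+\gamma_qs_i)=1$. By the uniqueness in Hensel's lemma over $D$, the series $c$ specializes to $\gamma_q$. Hence $\Psi=\Phi-\Phi'$ vanishes at $u^{(q)}$ for all large $q$. It suffices to show that this forces $\Psi=0$, for we may then reduce modulo $\epsilon$ and use $\ints/p^r\subset\Lambda$.

Suppose $\Psi\neq0$, and write $\Psi=p^k\Psi'$ with $k<r$ and $\Psi'$ nonzero modulo $p$. By flatness $\Psi'(u^{(q)})$ is zero modulo $p$. So we may assume that $r=1$ and $D=\Bbbk[[\epsilon]]$. The group algebra over $\mathbb{F}_p$ of the character lattice of $T$ embeds in $D$, and $1,L_1,\ldots,L_m$ are distinct characters. Consequently the $a_i$ are distinct and nonzero in $D$, and
\begin{equation}\label{nonzero}
\sum_i\frac{a_i}{1+a_i}=m-\sum_iL_i^{-1}\neq0.
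\end{equation}

For $x\in\Bbbk((\epsilon))^m$ let $J(x)$ be the polynomial of degree less than $m$ whose value at $a_i$ is $x_i(1+a_i)/a_i$. Let $N(x_1,\ldots,x_{m-1})$ be the vector of nonconstant coefficients of $J(x)$ when $x_m=-\sum_{i<m}x_i$. This is a linear endomorphism of $\Bbbk((\epsilon))^{m-1}$ which does not depend on $q$. It is invertible: if $J(x)$ is a constant $\mu$ then $x_i=\mu a_i/(1+a_i)$, and $\sum x_i=0$ forces $\mu=0$ by \eqref{nonzero}.

Now $\gamma_qu^{(q)}=1+J(a_1^q,\ldots,a_m^q)$, where $a_i^q=t_i^q\epsilon^q+O(\epsilon^{2q})$ and $\sum t_i^q=0$. Writing $C$ for constants independent of $q$, we get $\gamma_q=1+O(\epsilon^{q-C})$ and
$$u^{(q)}=\epsilon^qN(t_1^q,\ldots,t_{m-1}^q)+O(\epsilon^{2q-C}).$$
Let $\Psi_e$ be the nonzero homogeneous part of $\Psi$ of least degree $e$ in $u$, and let $Q=\Psi_e\circ N$. This is a nonzero homogeneous polynomial over $\Bbbk((\epsilon))$, and
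$$0=\Psi(u^{(q)})=\epsilon^{eq}Q(t_1^q,\ldots,t_{m-1}^q)+O(\epsilon^{(e+1)q-C}).$$
Let $Q_0\in\Bbbk[x_1,\ldots,x_{m-1}]$ be the coefficient of the lowest power of $\epsilon$ occurring in $Q$. The last equation gives $Q_0(1,t_2^q,\ldots,t_{m-1}^q)=0$ for all large $q$. Clear denominators, so that the coefficients of $Q_0$ are polynomials in $t_2,\ldots,t_{m-1}$, and take $q$ larger than their degrees. Since $Q_0$ is homogeneous, its distinct monomials then contribute disjoint sets of monomials to $Q_0(1,t_2^q,\ldots,t_{m-1}^q)$. So $Q_0=0$, a contradiction.
\end{proof}

\end{document}
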